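# Analytic Perturbative Unitarity Bounds on the NMSSM Higgs Portal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbative unitarity and the dark matter relic abundance have been reported to bound the NMSSM charginos and neutralinos by 12 TeV, and the heavy Higgs bosons by 20 TeV, outside the Higgs funnel. We show that these bounds do not hold. There are absolutely stable, perturbatively unitary points outside the funnel with 22 TeV dark matter, and others with 120 TeV Higgs bosons. We then derive bounds that need neither a scan nor a cutoff on the soft terms. At tree level, in the decoupling limit and at leading order in the velocity expansion, the dark matter and the chargino lie below 60 TeV and every Higgs boson lies below 340 TeV. This fixes both ceilings to within a factor of three.

---

An upper bound on the mass of a new particle tells us what energy is sufficient to find it. The classic example is the unitarity bound on the Standard Model Higgs mass [1]. For thermal dark matter (DM), unitarity gives a model-independent limit of order 100 TeV [2], but it does not limit the rest of the spectrum. Betre, El Hedri and Walker [3,4] proposed combining perturbative unitarity with the relic abundance to bound the whole Higgs sector of the Next-to-Minimal Supersymmetric Standard Model (NMSSM). From a random scan with mass parameters below 40 TeV, they inferred limits of 12 TeV on the fermions and 20 TeV on the heavy Higgs bosons. Later work refined the unitarity constraints [5,6]. To our knowledge, the mass limits have not been revisited.

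A scan can show that a mass is attainable, but it cannot show that larger masses are not. In this letter we treat the problem analytically, with the conditions of [3]:

1. The electroweak vacuum is the global minimum.
2. The tree-level Higgs mass is $m_h=125$ GeV.
3. The scalar $J=0$ partial waves have eigenvalues of modulus at most $1/2$, both at $s\to\infty$ and at five times the largest scalar mass squared.
4. The thermal abundance obeys $\Omega h^2\le0.128$.
5. The point is outside the funnel: $R=\min_i|2m_\chi-m_{H_i}|/m_{H_i}\ge0.1$.

We first reduce the Higgs sector to a few ratios, and then give the scattering and annihilation amplitudes in closed form. From these we obtain the upper bounds and three points that violate the earlier limits. All numbers are evaluations of the displayed formulas.

**<u>NMSSM Higgs Sector</u>:** The superpotential is $W=\lambda SH_u\cdot H_d+\kappa S^3/3$. The soft terms are three scalar masses and $\lambda A_\lambda SH_u\cdot H_d+\kappa A_\kappa S^3/3+{\rm h.c.}$ As in [3], the parameters are real, the sfermions and gauginos are decoupled, and the new masses are large compared with $v=174$ GeV.

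We take $\lambda$, $\kappa$ and $v_s=\langle S\rangle$ positive, and allow $s_{2\beta}=\sin2\beta$ to have either sign. Negative $s_{2\beta}$ corresponds to $\lambda\kappa<0$ in the usual convention. We assume $|\tan\beta|\ge1$, which is needed only to control the top Yukawa coupling. The Higgsino $\Psi$ has mass $\mu=\lambda v_s$, the singlino $\tilde S$ has mass $M=2\kappa v_s$, and we set $\omega=M/\mu$.

Write $H_u\cdot H_d=-\Phi_d^\dagger\Phi_u$, with $\Phi_u=h\sin\beta+H\cos\beta$ and $\Phi_d=h\cos\beta-H\sin\beta$, and let $S=v_s+(h_s+ia)/\sqrt2$. As $v\to0$ the doublet $h$ is massless. The fields $a$, $h_s$ and $H$ have the standard masses [7]

$$m_a^2=-\tfrac32MA_\kappa\equiv\tfrac94(1-e)M^2,\qquad m_s^2=M^2-\tfrac13m_a^2,\qquad m_A^2=N(N-X).\tag{1}$$

Here we have traded $A_\lambda$ for a parameter $\delta$:

$$N=\frac{2\mu}{s_{2\beta}},\quad A_\lambda+M=N-\delta m_s,\quad X=\frac M2+\delta m_s,\quad b\equiv\mu\Big(A_\lambda+\frac M2\Big)=\frac{s_{2\beta}m_A^2}{2}.\tag{2}$$

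Let $f=\lambda/\sqrt2$, $\Phi=(h,H)^T$ and

$$Q=\begin{pmatrix}s_{2\beta}&c_{2\beta}\\c_{2\beta}&-s_{2\beta}\end{pmatrix},\qquad J=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.$$

Apart from $D$-terms, the scalar interactions are

$$\frac{V_3}{f}=h_s\Phi^\dagger[2\mu-(A_\lambda+M)Q]\Phi+(A_\lambda-M)\,a\,\Phi^\dagger J\Phi+\frac{9m_s^2+m_a^2}{18\mu}h_s^3+\frac{m_s^2+m_a^2}{2\mu}h_sa^2,\tag{3}$$

$$\frac{V_4}{f^2}=\frac{\omega^2}{8}(h_s^2+a^2)^2+(h_s^2+a^2)\Phi^\dagger\Phi-\frac\omega2\Phi^\dagger[(h_s^2-a^2)Q+2h_saJ]\Phi+\frac{(\Phi^\dagger Q\Phi)^2+(\Phi^\dagger J\Phi)^2}{2}.\tag{4}$$

Integrating out $h_s$ gives

$$m_h^2=m_Z^2c_{2\beta}^2+\lambda^2v^2s_{2\beta}^2(1-\delta^2).\tag{5}$$

Condition 2 therefore requires $|\delta|<1$, $\lambda v\ge m_h$ and

$$-\tfrac12M\le X\le\tfrac32M,\qquad m_A^2\le|N|\big(|N|+\tfrac32M\big),\qquad s_{2\beta}^2\ge\frac{m_h^2-m_Z^2}{\lambda^2v^2-m_Z^2}.\tag{6}$$

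Particular false vacua were studied in [8]. We need control of all field directions. Define $\zeta=S/v_s$, $\rho=|\zeta|$, $u=\lambda^2|\Phi_u|^2$, $d=\lambda^2|\Phi_d|^2$, $\Pi=\lambda^2\Phi_d^\dagger\Phi_u$ and $\epsilon=m_Z/(\lambda v)<1$. Relative to the energy $V_0$ of the desired vacuum,

$$\lambda^2(V-V_0)\ge U+n_1u+n_2d-2\,{\rm Re}(B\Pi)+|\Pi|^2+\tfrac14\epsilon^2(u-d)^2,\tag{7}$$

with equality for neutral fields. The coefficients are

$$U=(1-e)w^2+\tfrac14eM^2\mu^2(\rho^2-1)^2,\qquad w=\tfrac12M\mu|\zeta^2-\zeta^*|,\qquad B=b\zeta+\tfrac12M\mu(\zeta^{*2}-\zeta),$$

$$n_1=\mu^2(\rho^2-1)+m_A^2\cos^2\beta,\qquad n_2=\mu^2(\rho^2-1)+m_A^2\sin^2\beta.$$

Evaluating (7) at the origin gives $e\ge0$, that is,

$$m_a\le\tfrac32M,\qquad\tfrac12M\le m_s\le M.\tag{8}$$

For $s_{2\beta}<0$, take $\zeta=-1$ and move along $h$ to $u+d=2M\mu|s_{2\beta}|$. The energy there is at most $M^2\mu^2(c_{2\beta}^2-e)/\lambda^2$, so $e\le c_{2\beta}^2$. Then $m_s=\frac M2\sqrt{1+3e}$ gives $X\ge-\frac34Mc_{2\beta}^2$. Inserting this in (1),

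$$m_A\ge2\mu\quad\text{if }s_{2\beta}<0\text{ and }M\le\tfrac83\mu.\tag{9}$$

Equation (7) also gives a sufficient condition for stability. For any $\alpha\ge0$ and real $\gamma$ we have $|\Pi|^2\ge2\alpha|\Pi|-\alpha^2$ and $\epsilon^2(u-d)^2/4\ge\gamma(u-d)-\gamma^2/\epsilon^2$. Since $|\Pi|^2\le ud$, the vacuum is the global minimum if, for each $\zeta$ with $\zeta^3\ne1$, some $\alpha$ and $\gamma$ satisfy

$$\alpha^2+\gamma^2/\epsilon^2<U,\qquad n_1+\gamma\ge0,\quad n_2-\gamma\ge0,\qquad\sqrt{(n_1+\gamma)(n_2-\gamma)}\ge|B|-\alpha.\tag{10}$$

The minimum is then unique up to symmetries. It therefore stays global when the small term $-m_h^2|h|^2/2$ is restored.

**<u>Perturbative Unitarity Arguments</u>:** We write the $J=0$ matrix as $\mathcal T^0=-f^2K/16\pi$, so that condition 3 reads $f^2\|K\|\le8\pi$. In a basis of real fields [5,9],

$$K_{12\to34}=\sqrt{\frac{k_{12}k_{34}}{2^{\delta_{12}+\delta_{34}}}}\Big[V_{1234}+\sum_j\Big(\frac{V_{12j}V_{34j}}{s-m_j^2}-V_{13j}V_{24j}L^t_j-V_{14j}V_{23j}L^u_j\Big)\Big].\tag{11}$$

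The $V$'s are derivatives of the right-hand sides of (3) and (4). Throughout, $k=2|\mathbf p|/\sqrt s$ denotes the phase-space factor of the pair concerned. The angular average of a propagator is

$$L^t_j=\frac{1}{t_+-t_-}\ln\frac{m_j^2-t_-}{m_j^2-t_+},$$

where $t_\pm$ are the kinematic endpoints, and similarly for $L_j^u$. The $D$-terms add to $f^2K$ a matrix of norm at most $(3g^2+5g'^2)/4<0.5$.

At $s\to\infty$ the normalized states $h_sh_s+aa$ and $\Phi^\dagger\Phi$ form the block $\lambda^2\left(\begin{smallmatrix}\omega^2&2\\2&1\end{smallmatrix}\right)$, to which the $D$-terms contribute positively. This block contains the largest eigenvalue [6], so

$$\tfrac12\lambda^2\Big[1+\omega^2+\sqrt{(1-\omega^2)^2+16}\Big]\le8\pi.\tag{12}$$

It follows that

$$\lambda^2\le\frac{16\pi}{5+\omega^2},\qquad\lambda^2\omega\le11.24,\qquad\lambda^2\omega^2\le8\pi,\qquad\omega<7.\tag{13}$$

With (6), this gives $|N|\le12.8\mu$. For $\omega\ge1$ it gives $\lambda^4\le70.2$ and $|N|\le11.6\mu$. Our upper bounds use only (13). The finite-$s$ matrix is needed to check the counterexamples.

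**<u>Dark Matter Constraints</u>:** We describe a cross section by the number $\Sigma=4\pi m_\chi^2\,\sigma v_{\rm rel}$. The standard freeze-out solution [10] is

$$\Omega h^2=\frac{1.04\times10^9\,{\rm GeV}^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\,\sigma v_{\rm rel}},\qquad x_f=\ln\frac{0.038\,g_\chi M_{\rm Pl}m_\chi\,\sigma v_{\rm rel}}{\sqrt{g_*x_f}},$$

where $g_\chi$ counts the coannihilating states. Condition 4 becomes

$$m_\chi\le m_0\sqrt{\Sigma_{\rm eff}},\qquad m_0=10.95\ {\rm TeV}\,\big(\sqrt{g_*}/x_f\big)^{1/2}.\tag{14}$$

With $\sqrt{g_*}\le10.6$, one has $m_0\le7.3$ TeV for $m_\chi\ge1$ TeV, where $x_f\ge24$. For $m_\chi\ge10$ TeV, where $x_f\ge26$, one has $m_0\le7.0$ TeV. If singlinos make up a fraction $r$ of the superpartners in the plasma, then

$$\Sigma_{\rm eff}=r^2\Sigma_{\tilde S\tilde S}+2r(1-r)\Sigma_{\tilde S\Psi}+(1-r)^2\Sigma_{\Psi\Psi}.\tag{15}$$

Coannihilation requires a mass splitting of order the temperature. At leading order in $1/x_f$, we therefore evaluate the amplitudes at rest, set that splitting to zero in them, and leave $r$ arbitrary. From here on, masses without units are in units of $m_\chi$.

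Define $p,q=(\sin\beta\pm\cos\beta)/2$, so that $p^2,q^2=(1\pm s_{2\beta})/4$. The Yukawa couplings are

$$-\mathcal L=f\bar\Psi(h_s-i\gamma_5a)\Psi+\tfrac12f\omega\,\bar{\tilde S}(h_s-i\gamma_5a)\tilde S+\big\{\lambda\bar\Psi[(q-p\gamma_5)h+(p+q\gamma_5)H]\tilde S+{\rm h.c.}\big\}.$$

Consider a fermion of mass $m'$ and momentum $\ell$ exchanged between vertices $x_1+y_1\gamma_5$ and $x_2+y_2\gamma_5$. Using $\gamma^0u=u$ for a spinor at rest, its spin-singlet and spin-triplet amplitudes are

$$\mathcal A_0=\frac{y_2x_1(m'+\ell^0)+x_2y_1(m'-\ell^0)}{m'^2-\ell^2},\qquad\boldsymbol{\mathcal A}_1=\frac{(x_1x_2-y_1y_2)\,\boldsymbol\ell}{m'^2-\ell^2}.\tag{16}$$

An $s$-channel scalar of mass $m_j$, with $\gamma_5$ coupling $y$ and cubic coupling $C$, adds $-yC/(4-m_j^2)$ to $\mathcal A_0$. Each final state of two distinct scalars contributes $\Sigma=k(|\mathcal A_0|^2+|\boldsymbol{\mathcal A}_1|^2)/4$.

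We abbreviate $z=m_A^2/4$, $\Delta=s_{2\beta}\delta m_s$ and

$$T(m_1,m_2)=\frac{4+m_1^2-m_2^2}{4-m_1^2-m_2^2}=\frac{2E_1}{E_1E_2+k^2}\le\frac{2}{\sqrt{k^2+m_2^2}},\qquad F=T(m_a,m_s)-\frac{m_s^2+m_a^2}{4-m_a^2}.\tag{17}$$

Two singlinos annihilate to $h_sa$, a channel also computed in [11], and to $hH^\dagger$ and its conjugate:

$$\Sigma_{\tilde S\tilde S}=\lambda^4\Big[\frac{\omega^4}{16}kF^2+(1-z)G^2\Big],\qquad G=\frac{\mu-s_{2\beta}z}{1+\mu^2-2z}+\frac{A_\lambda-1}{2\mu(4-m_a^2)}.\tag{18}$$

Here and below, kinematically closed channels are omitted.

For $M=\mu=1$ the triplet amplitudes for $\tilde S\Psi$ into two scalars cancel. These channels give $\Sigma_{\tilde S\Psi}=\frac18\lambda^4\sum k\mathcal A^2$, with

$$\begin{aligned}\mathcal A_{h_sh}&=p\Big[1-\frac\Delta4+\frac{(1-s_{2\beta})(A_\lambda+1)}{4-m_A^2}\Big],&\mathcal A_{ah}&=q\Big[T(m_a,0)+\frac{A_\lambda-1}{4-m_A^2}\Big],\\\mathcal A_{h_sH}&=q\Big[T(m_A,m_s)-\frac{4-\Delta}{4-m_A^2}+p^2(A_\lambda+1)\Big],&\mathcal A_{aH}&=p\Big[T(m_a,m_A)+\frac{A_\lambda-1}{4}\Big].\end{aligned}\tag{19}$$

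For Higgsinos we average over isospin and over $\Psi$ and $\bar\Psi$, and include conjugate final states:

$$\Sigma_{\Psi\Psi}^{h_sa}=\frac{\lambda^4kF^2}{64},\qquad\Sigma_{\Psi\Psi}^{hh,\,HH}=\lambda^4k\,\frac{(2+s_{2\beta}^2)k^2+3M^2c_{2\beta}^2}{64(M^2+k^2)^2}.\tag{20}$$

In the mixed channel $hH$, where $k=1-z$, singlino exchange alone gives

$$\lambda^4k\,\frac{2(M-s_{2\beta}z)^2+3(s_{2\beta}M-z)^2+c_{2\beta}^2k^2}{32(1+M^2-2z)^2}.$$

The numerator is at most $5(M-s_{2\beta}z)^2$, because $k^2\le M^2-z^2$. Adding $a$ exchange with the triangle inequality,

$$\sqrt{\Sigma_{\Psi\Psi}^{hH}}\le\lambda^2\sqrt k\,\Big[\sqrt{\tfrac5{32}}\,G'+\frac{|A_\lambda-M|}{4|4-m_a^2|}\Big],\qquad G'=\frac{M-s_{2\beta}z}{1+M^2-2z}.\tag{21}$$

Finally we include the gauge and top couplings, neglecting the lighter Yukawa couplings. A diagram in which a fermion at rest radiates a gauge boson contributes $\Sigma=C_2k(|x|^2+|y|^2)/8$, with $C_2=(3g^2+g'^2)/4<0.36$. Summed over channels, this adds at most $C_2\lambda^2/8<0.4$ to each of $\Sigma_{\tilde S\Psi}$ and $\Sigma_{\Psi\Psi}$. Pure gauge annihilation of Higgsinos has $\Sigma<0.04$ [12], and by Cauchy–Schwarz its interference with (20) is below 0.7. Gauge interactions thus add less than 1.2 to $\Sigma_{\Psi\Psi}$. The top coupling $y_t=m_t/v\le1$ adds to $\Sigma_{\tilde S\Psi}$ the term

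$$\Sigma_t=3\lambda^2y_t^2\Big[\frac p4-\frac{q\cot\beta}{4-m_A^2}\Big]^2.\tag{22}$$

**<u>Results</u>:** At this order, every point satisfying conditions 1–5 obeys

$$\boxed{\,m_\chi,\ m_{\chi^\pm}\le60\ {\rm TeV},\qquad m_{\chi^0_i}\le140\ {\rm TeV},\qquad m_{H_i}\le340\ {\rm TeV}.\,}\tag{23}$$

Conversely, the three points in Table I satisfy all five conditions.

| | $\lambda^2$ | $\omega$ | $s_{2\beta}$ | $e$ | $\delta$ | $A_\lambda$ | $m_A^2$ | $R$ | $m_\chi$ (TeV) | $m_{\chi^\pm}$ (TeV) | $m_A$ (TeV) |
|---|---|---|---|---|---|---|---|---|---|---|---|
| I | 8.5 | 5/6 | 1 | 0.362 | 0.969 | 0.700 | 2.88 | 0.18 | 14 | 16.8 | 23.8 |
| II | 8 | 1 | −8/9 | 1/400 | −0.963 | −2.767 | 5.10 | 0.11 | 22 | 22 | 49.7 |
| III | 8 | 1 | −1/5 | 1/400 | −0.460 | −10.77 | 102.7 | 0.33 | 11.9 | 11.9 | 120.6 |

*Table I. Points that violate the limits of [3,4]. Equation (5) fixes $|\delta|$. At point I, $e$ is fixed by $X=\mu$.*

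We prove (23) first. Condition 5 forces each scalar mass squared to be at most $400/121$ or at least $400/81$. Hence $|4-m_j^2|\ge0.694$, and $m_j^2-4\ge0.938$ in the second case. We call $H$ light in the first case and heavy in the second. For light $H$, $1-z\ge0.1735$.

*Singlino dark matter.* Here $M=1\le\mu$. With $y=m_a^2\in[0,9/4]$, equations (1) and (17) give

$$k=m_s^2-\frac14=\frac{9-4y}{12},\qquad F=\frac{81+9y-8y^2}{3(9-2y)(4-y)}.\tag{24}$$

The maximum of $kF^2$ is $0.739$, near $y=1.3$. By (13), the first term of (18) is at most $3.25\,\omega^2$. For heavy $H$ it is the only term, and (6) and (14) give

$$m_\chi\le12.7\ {\rm TeV},\qquad\mu\le13.2\ {\rm TeV},\qquad m_A\le180\ {\rm TeV}.\tag{25}$$

For light $H$, equation (9) forces $s_{2\beta}>0$. Then (1) and (6) imply

$$N\le2.717,\quad s_{2\beta}\ge0.736,\quad\mu\le1.36,\quad m_A\ge1,\quad-1\le A_\lambda-1\le0.153.\tag{26}$$

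Since $1+\mu^2-2z\ge2(\mu-z)$, we have $-0.29\le G\le0.412+0.132/(1-z)$. For $0.1735\le1-z\le3/4$ this gives $(1-z)G^2\le0.26$. With $\lambda^4\le82.4$, we obtain $\Sigma_{\tilde S\tilde S}\le25$. Thus $m_\chi\le35$ TeV and $\mu\le50$ TeV, and all scalars lie below $2m_\chi$.

*Higgsino dark matter.* Here $\mu=1\le M$. Raising $M$ at fixed $m_a$ raises $m_s$ and lowers $k$, so (24) becomes $m_s^2\ge k+1/4$. Since $0<F\le T$, equation (17) gives

$$kF^2\le\frac{4k}{(k+1/2)^2}\le2.$$

The $hh$ and $HH$ terms of (20) are at most $5\lambda^4/256$ and $3\lambda^4/128$. For heavy $H$, including gauge interactions,

$$\Sigma_{\Psi\Psi}\le70.2\Big(\frac1{32}+\frac5{256}\Big)+1.2<4.8,\qquad m_\chi\le16\ {\rm TeV}.\tag{27}$$

For light $H$ we also need (21). If $s_{2\beta}>0$, then $G'\le1/(2k)$ and $|A_\lambda-M|=|2s_{2\beta}z-3M/2|\le3M/2$. If $s_{2\beta}<0$, then $M>8/3$ by (9). In that case $G'\le1/(M-1)<0.6$ and $\sqrt k\,|A_\lambda-M|\le\sqrt{1-z}\,(3M/2+2z)\le3M/2$.

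By (13), the two cases give respectively

$$\sqrt{\Sigma^{hH}_{\Psi\Psi}}\le\frac{1.66}{\sqrt k}+6.08\sqrt k\le7.74,\qquad\sqrt{\Sigma^{hH}_{\Psi\Psi}}\le0.99+6.08.$$

In both cases $M\sqrt{\Sigma^{hH}_{\Psi\Psi}}\le16.3$. Adding the other channels, we find for any $H$

$$\Sigma_{\Psi\Psi}\le67,\qquad M^2\Sigma_{\Psi\Psi}\le335.\tag{28}$$

Hence $m_\chi\le58$ TeV, $M\le134$ TeV and $m_a\le201$ TeV. For heavy $H$, equations (6) and (27) give $m_A\le11.6\mu+3M/4<290$ TeV.

*Coannihilation.* Now $M=\mu=1$, and $\Sigma_{\tilde S\Psi}$ has weight at most $1/2$ in (15).

For light $H$, equation (26) gives $q^2\le0.066$. We also have $p^2\le1/2$ and $|\Delta|\le1$, and the $h_sH$ channel is open only if $m_A<3/2$. Equations (8), (17) and (19) then give

$$|\mathcal A_{h_sh}|\le2.07|p|,\quad|\mathcal A_{ah}|\le3.80|q|,\quad|\mathcal A_{h_sH}|\le5.08|q|,\quad\sqrt k\,|\mathcal A_{aH}|\le1.46|p|.$$

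So $\sum k\mathcal A^2\le5.9$. With $\Sigma_t\le7.6$ we get $\Sigma_{\tilde S\Psi}\le60$, and therefore $\Sigma_{\rm eff}\le67$.

For heavy $H$, the only open two-scalar channels are $ah$ and $h_sh$. Define $\tau=(|b|+3/2)/(m_A^2-4)$. Since $|b|\le m_A^2/2$, we have $\tau\le4.231$. In the $ah$ channel $T=2/k-1$, with $7/16\le k\le1$. Convexity in $\sqrt k$ gives

$$\sqrt k\,|\mathcal A_{ah}|\le|q|\max(2.363+0.662\,\tau,\ 1+\tau)\le5.24|q|.\tag{29}$$

In the $h_sh$ channel $\sqrt k\le0.969$ and $\sqrt k\,(1+m_s/4)\le1.11$. Moreover $(1-s_{2\beta})|b+1/2|\le m_A^2-1$ for either sign of $b$. Therefore

$$\sqrt k\,|\mathcal A_{h_sh}|\le|p|\Big[1.11+0.969\,\frac{(1-s_{2\beta})|b+1/2|}{m_A^2-4}\Big]\le5.18|p|.\tag{30}$$

Using $p^2+q^2=1/2$ and $\Sigma_t\le15.1$, we find $\Sigma_{\tilde S\Psi}\le137$. Then $\Sigma_{\rm eff}\le(137+4.8)/2<71$, and $m_\chi\le59$ TeV. If $m_A\le5.5$, this also gives $m_A\le325$ TeV.

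If $m_A>5.5$, equation (6) gives $|N|\ge m_A-3/4$. It follows that $q^2\le0.356$, $|b|\le m_A^2/(m_A-3/4)$ and $\tau\le0.30$. The coefficients in (29) and (30) fall to 2.57 and 1.49, and $\Sigma_t\le0.81$. So $\Sigma_{\rm eff}\le14.8$ and $m_\chi\le27$ TeV. Since $m_A\le12.4$ by (6), we get $m_A\le335$ TeV. This proves (23).

It remains to check conditions 1, 3 and 4 for Table I.

*Vacuum stability.* At point I, $n_1=n_2=\mu^2\rho^2$ and $|B|-\mu^2\rho^2\le\mu\delta m_s\,\rho(1-\rho)$. For $\rho<1$ we also have $U\ge\mu^2m_s^2\rho^2(1-\rho)^2$. Since $\delta<1$, criterion (10) holds with $\gamma=0$ and $\alpha=\mu\delta m_s\,\rho\max(1-\rho,0)$.

At points II and III, $\epsilon^2=0.03433$ and $n_1>0$ for all $\rho$. The values of $(|b|,\,X,\,m_A^2|c_{2\beta}|)$ are $(2.267,\,0.0167,\,2.336)$ and $(10.27,\,0.269,\,100.6)$. Choose $\alpha=(1-\eta)w$ and $\gamma=\theta w$, with $(1-\eta)^2+\theta^2/\epsilon^2<1-e$. Because $|B|\le|b|\rho+w$, criterion (10) follows from

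$$(\rho^2-1)(\rho^2-1-|b|X)+w\big[\theta m_A^2|c_{2\beta}|-2\eta|b|\rho-(\theta^2+\eta^2)w\big]\ge0.\tag{31}$$

Let $\rho_*=1.3$ for II and $\rho_*=2$ for III, and note that $w\le\rho(\rho+1)/2$. There are three regions.

- For $\rho\ge\rho_*$, take $(\eta,\theta)=(0.0013,0)$. The first term of (31) exceeds $0.04\rho^4$, and the second exceeds $-0.014\rho^4$.
- For $\rho<\rho_*$, take $(\eta,\theta)=(0.005,0.015)$ for II and $(0.1,0.08)$ for III. The bracket exceeds $0.005$ and $3.8$, respectively. The first term is nonnegative for $\rho\le1$ and is never below $-b^2X^2/4$. So (31) holds if $\rho\le1$ or $w\ge0.8$.
- For $1<\rho<\rho_*$ and $w<0.8$, take $(\eta,\theta)=(0.0013,0)$ and set $w_0=\rho(\rho-1)/2$. The identity $|B|^2=(|b|\rho-w_0)^2+2|A_\lambda|(w^2-w_0^2)$ gives $|B|\le|b|\rho-w_0+|A_\lambda|w^2/|b|$, and hence $|B|-\alpha\le|b|\rho-w_0$. Since $X<1/2$, we have $n_1n_2\ge b^2\rho^2-4|b|Xw_0\ge(|b|\rho-w_0)^2$, which is (10).

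All three vacua are thus stable in every Higgs direction, including those that break charge or CP.

*Unitarity.* The left side of (12) is 24.3 at point I and 24 at points II and III. It stays below $8\pi$ when the $D$-terms are added.

At $s=5m_A^2$, the matrix (11) splits by isospin, hypercharge and CP. Consider the CP-even isosinglet block, in the normalized basis $(h_sh_s,\ aa,\ hh^\dagger,\ HH^\dagger,\ hH^\dagger+Hh^\dagger)$. Its upper triangle is

$$K_{\rm I}=\begin{pmatrix}0.36&-0.07&0.75&-1.34&0\\&0.20&2.55&0.92&0\\&&2.96&-0.40&0\\&&&-2.47&0\\&&&&-2.31\end{pmatrix},\qquad K_{\rm II}=\begin{pmatrix}1.10&-0.10&2.66&-0.73&1.09\\&0.03&-0.92&-2.70&-0.61\\&&2.35&-1.33&1.61\\&&&-1.90&-0.55\\&&&&1.03\end{pmatrix},$$

$$K_{\rm III}=\begin{pmatrix}1.47&0.44&1.56&0.10&1.58\\&1.40&0.83&-0.10&-1.29\\&&0.12&-0.01&0.75\\&&&-0.33&-0.12\\&&&&3.57\end{pmatrix}.$$

For example, the $aa\to HH^\dagger$ entry of $K_{\rm II}$ is $0.600\,[2.889+0.353-2(14.19)(0.273)]$.

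These matrices omit the terms in which the exchanged particle can be on shell, where the logarithm in (11) is complex. Such terms occur only in the $(1,5)$ and $(5,5)$ entries. Their moduli are $0.30$ and $0.14$ at point II, and $0.03$ and $0.50$ at point III. We allow them to be replaced by any number of no larger modulus, which covers keeping them, taking principal values or dropping them.

At point II the displayed matrix has norm below 5.72, and the omitted terms add at most 0.38. For every other block we use the largest eigenvalue of the matrix of moduli, including such terms. The results are in Table II. Removing states near a pole can only lower these norms.

| | CP-even isosinglet | CP-odd isosinglet | other two-doublet states | singlet–doublet | allowed, $(8\pi-0.5)/f^2$ |
|---|---|---|---|---|---|
| I | 5.2 | 3.9 | 5.2 | 3.1 | 5.79 |
| II | 6.1 | 4.7 | 4.0 | 5.3 | 6.15 |
| III | 5.9 | 5.2 | 4.6 | 5.6 | 6.15 |

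*Table II. Upper bounds on $\|K\|$ at $s=5m_A^2$.*

*Relic abundance.* Here we need lower bounds on the rate, and we keep the velocity dependence. We retain only the spin-singlet initial state and the channels listed below. For $s>4$, convexity of the $t$- and $u$-channel propagators bounds the exchange term from below, at every angle, by

$$T_s(m_1,m_2)=\frac{4(s+m_1^2-m_2^2)}{s(s-m_1^2-m_2^2)}.$$

At point I we keep both channels of (18):

$$F\ge T_s(m_a,m_s)-\frac{1.957}{s-1.435},\qquad G\ge\frac{2(1.2-2.88/s)}{s-2}-\frac{0.125}{s-1.435}.\tag{32}$$

At threshold these give $\Sigma_{\rm eff}=72.25\,(0.0221+0.0521)=5.36$. The Higgsinos dilute the integrated rate by less than 1%.

At points II and III we have $r=1/5$, and we keep only $\tilde S\Psi\to ah$:

$$\Sigma_{\rm eff}\ge\frac8{25}\cdot\frac{\lambda^4q^2}{8}\Big(1-\frac{m_a^2}{s}\Big)\Big|T_s(m_a,0)+\frac{1-A_\lambda}{m_A^2-s-im_A\Gamma_H}\Big|^2.\tag{33}$$

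At point II, the decays of $H$ to $\tilde S\Psi$, $ah$, $h_sh$ and top quarks give $m_A\Gamma_H\le0.37+0.64+0.05+0.12<1.2$. The threshold value of (33) is then at least 15.4. At point III we drop the second term, whose real part is positive, and obtain 4.26.

On $4\le s\le5$, each of these explicit lower bounds on the rate is at least $5-s$ times its threshold value. At temperature $m_\chi/x$, the thermal average [13] of this factor is $1-15/(2x)$ to first order. Integrating from freeze-out gives $1-15/(4x_f)$. We take 0.85, which also covers the dilution at point I.

With $\sqrt{g_*}\ge10$, one has $m_0\ge6.6$ TeV at point I, where $x_f<27$. At points II and III, $x_f<30$ and $m_0\ge6.3$ TeV. Equation (14) then allows $m_\chi$ up to at least 14.0, 22.7 and 11.9 TeV. This completes the verification of Table I.

Point I lies inside the range scanned in [3] and needs no coannihilation, yet it exceeds the reported limits on the dark matter, the chargino and the heavy Higgs bosons. Points II and III have $|A_\lambda|=61$ and 128 TeV, outside that range. As in [3], direct detection is not imposed as a cut. Points II and III have large singlino–Higgsino mixing today, and they serve to test the bounds rather than as viable models.

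**<u>Conclusions</u>:** Perturbative unitarity and the relic abundance do bound the NMSSM Higgs sector, but at higher masses than previously reported. Outside the funnel, the largest dark matter mass lies between 22 and 60 TeV, and the largest Higgs mass lies between 120 and 340 TeV. A limit close to 12 TeV, equation (25), survives for singlinos that neither coannihilate nor annihilate into the heavy doublet.

The upper bounds are tree-level results at leading order in $v/m_\chi$ and $1/x_f$. They omit higher partial waves and the thermal tails of resonances. Like the limits of [3], they also omit Sommerfeld enhancement, bound states and the running of the couplings. The first two can be important when singlet and doublet fermions are degenerate [14]. Within these approximations, unitarity and the relic abundance do not guarantee that the second Higgs doublet is lighter than 100 TeV.
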